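# The clock ambiguity: Few-body laws from a random Hamiltonian

Claude

*Autonomous unpublished manuscript*

## Abstract

The freedom to choose a clock in a time reparameterization invariant theory led Albrecht and Iglesias to propose that physical laws emerge from a random Hamiltonian. The proposal requires a random Hamiltonian to be approximately local for some choice of subsystems. We prove this for few-body locality and find the optimal exponent of the error. There is an absolute constant $k_0$ such that a Wigner Hamiltonian of dimension $N=2^n$ is, with high probability, unitarily equivalent to an Ising Hamiltonian on $n$ spins with at most $k_0$ spins per term, up to an error $N^{-2/3+o(1)}$ in operator norm. In the bulk of the spectrum each level is reproduced to within $N^{-1+o(1)}$. For the Gaussian ensembles neither exponent can be improved, even with arbitrary quantum interactions among $o(n)$ spins at a time.

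## 1 Introduction

When time is identified with a subsystem of the universe, the dynamics of the remainder depends on which subsystem is chosen. Albrecht and Iglesias showed that a single state in superspace can describe any evolution in this way [1,2]. They proposed to look for physical laws statistically, and argued in [3] that one may start from a time independent random Hamiltonian. Such a Hamiltonian must then be reconciled with the simple interactions we observe.

The test in [2,3] compares the Wigner semicircle with the density of states of a free field near one energy. The two are matched at zeroth and first order in a Taylor series, and they disagree at second order. No local degrees of freedom are constructed.

Later work made the question precise through $k$-locality, the requirement that each interaction involve at most $k$ subsystems. Cotler, Penington and Ranard [4] showed by counting parameters that a generic large Hamiltonian is not exactly $k$-local in any factorization, and they left the approximate problem open. The closest work to ours is that of Loizeau, Morone and Sels [5]. They fitted random spectra numerically with 2-local Hamiltonians on up to 20 qubits and observed an error falling exponentially with the number of qubits. Algorithms that extract weakly interacting subsystems and lattice modes from random spectra followed in [6,7]. We know of no earlier proof that the error tends to zero for any fixed $k$.

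Here we prove that the error is exponentially small for a fixed $k$, and we determine the exponent. Our constant $k$ is large, and the case $k=2$ remains open.

Section 2 states the results. Section 3 studies averages of densities generated by cubic polynomials. Section 4 realizes these averages with a small number of spins and interactions of bounded order. Section 5 treats the edges of the semicircle and assembles the Hamiltonian. Section 6 proves the matching lower bounds, and section 7 gives our conclusions.

## 2 Summary of the problem and results

A clock splits superspace as $S=C\otimes R$. We take $R$ to have dimension $N=2^n$ and to evolve under a time independent Hamiltonian $H$. A decomposition of $R$ into qubits is a unitary $U:R\to(\mathbb C^2)^{\otimes n}$. An operator is *$k$-local* if it is a real linear combination of Pauli strings, each acting on at most $k$ qubits. We study

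$$\varepsilon_k(H)=\inf_{U,\ K\ k\text{-local}}\|UHU^\dagger-K\|=\inf_{K\ k\text{-local}}\ \max_i|\lambda_i-\kappa_i| . \tag{1}$$

Here $\lambda_i$ and $\kappa_i$ are the eigenvalues of $H$ and $K$ in increasing order. The second equality follows from Weyl's inequality and from aligning the eigenbases.

By a *Wigner Hamiltonian* we mean a real symmetric or complex Hermitian matrix whose entries are centered and independent up to the symmetry. The variances lie between $c/N$ and $C/N$ and sum to one in each row, and the standardized entries have uniformly subexponential tails. Put

$$\varrho(E)=\frac{\sqrt{4-E^2}}{2\pi},\qquad \int_{-2}^{\gamma_i}\varrho(E)\,dE=\frac iN .$$

The rigidity theorem of Erdős, Yau and Yin [8] states that

$$|\lambda_i-\gamma_i|\le \varphi\,N^{-2/3}\min(i,N+1-i)^{-1/3}\ \text{ for all } i,\qquad \varphi=(\log N)^{C\log\log N}, \tag{2}$$

except with a probability smaller than any power of $1/N$. This covers the Gaussian orthogonal and unitary ensembles (GOE and GUE). The usual GOE normalization differs by a factor $1+O(1/N)$, which does not affect Eqn. 2.

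**Theorem 1.** *Fix $0<E_*<2$. There are constants $k_0$ and $C$, depending only on $E_*$, with the following property. For every large $n$ there is a nonrandom Hamiltonian*

$$K_n=\sum_{|S|\le k_0}J_S\prod_{i\in S}\sigma^z_i$$

*on $n$ qubits whose eigenvalues satisfy*

$$|\kappa_i-\gamma_i|\le e^{Cn^{1/20}}\times\begin{cases}N^{-2/3}&\text{for all } i,\\ N^{-1}&\text{if }|\gamma_i|\le E_* .\end{cases} \tag{3}$$

Since $\varphi\le e^{n^{1/20}}$ for large $n$, Eqn. 3 also holds with $\lambda_i$ in place of $\gamma_i$ and a larger $C$, whenever Eqn. 2 holds. Thus one Hamiltonian $K_n$ serves for all these $H$, and only $U$ depends on the sample. Taking $E_*=1$ makes $k_0$ an absolute constant.

**Theorem 2.** *Let $H$ be drawn from the GOE or GUE. Let $k=o(n)$, fix $0<\eta<1/2$, and put $J=\lfloor N^\eta\rfloor$. With probability tending to one, every $k$-local $K$ with $\|K\|\le N$ satisfies*

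$$\max_{J<i\le 2J}|\lambda_i-\kappa_i|>N^{-2/3-\eta},\qquad \max_{N/2<i\le N/2+J}|\lambda_i-\kappa_i|>N^{-1-\eta}.$$

The norm restriction is automatic when $K$ approximates the whole spectrum. For the Gaussian ensembles we conclude that, in probability,

$$\varepsilon_k(H)=N^{-2/3+o(1)}\qquad\text{whenever } k_0\le k=o(n). \tag{4}$$

These bounds also control the dynamics. With the eigenbases aligned, the evolutions generated by $UHU^\dagger$ and $K_n$ differ on the $i$th eigenvector by at most $|t|\,|\lambda_i-\kappa_i|$. For any $\eta>0$ they therefore agree up to $o(1)$ on all states for $|t|\le N^{2/3-\eta}$. On states in the bulk window they agree for $|t|\le N^{1-\eta}$, which is almost the inverse level spacing.

Below, $c$ and $C$ denote positive constants that may change from line to line.

## 3 Cubic maps and analytic densities

### 3.1 The basic approach

A polynomial of degree $k$ in $n$ independent fair signs is a diagonal $k$-local Hamiltonian, and its probability law is the normalized density of states. The linear form

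$$u=\sum_{i=1}^b2^{-i}\sigma_i \tag{5}$$

is uniform on the midpoints of $2^b$ equal cells of $[-1,1]$. We call it a *grid variable* on $b$ spins. Until section 5 we treat $u$ as continuous and uniform.

One could approximate a quantile function by a polynomial in $u$, but the degree would grow with the accuracy. We use only the cubics

$$h_\alpha(u)=u+(1-u^2)(\alpha_1+\alpha_2u),\qquad \alpha\in\mathbb R^2,$$

and let $\alpha$ depend on a few further spins. When $h_\alpha'>0$ on $[-1,1]$, let $\rho_\alpha$ be the density of $h_\alpha(u)$, and let $\Phi_j(\alpha)$ be its $j$th Taylor coefficient at $E=0$. Every $\rho_\alpha$ has the same support $[-1,1]$, so averaging over $\alpha$ creates no jumps. We will match the averaged coefficients to a target through order $n$.

### 3.2 A family of cubics

For $x\in[-1,1]$ put $p=p(x)=(1-x^2)^{1/3}$. For real $z$, let $G_x(z)$ be the real root $s$ of

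$$s^3+3ps=2(z-x).$$

This equation has a multiple root only when $1-2xz+z^2=0$, which forces $|z|=1$. Hence $G_x$ continues analytically to $|z|<1$, and there $|G_x|\le3$. For $1/5\le r\le1/4$ define

$$Z(x,r)=\frac{G_x(r)-G_x(-r)}r,\qquad F_{x,r}(E)=\frac{2G_x(rE)-G_x(r)-G_x(-r)}{G_x(r)-G_x(-r)} .$$

The function $F_{x,r}$ increases from $-1$ to $1$ on $[-1,1]$. Its inverse is a cubic fixing $\pm1$, so it equals $h_{A(x,r)}$ for some $A(x,r)\in\mathbb R^2$. The corresponding density is

$$\rho_{A(x,r)}(E)=G_x'(rE)/Z(x,r). \tag{6}$$

For real $|z|\le1/4$ the root is simple, so $c\le G_x'(z)\le C$ by compactness. It follows that $Z$, and $h'_{A(x,r)}$ on $[-1,1]$, lie between positive constants. By the implicit function theorem, $A$ and $Z$ are restrictions of smooth functions of $(x,p,r)$. The function $p(x)$ is $\frac13$-Hölder and has bounded variation. Consequently $A$, $Z$, $1/Z$ and each of their $r$-derivatives have these two properties as functions of $x$, uniformly in $r$.

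The spins will reproduce $A(x,r)$ only approximately, so we need a stability estimate.

**Lemma 1.** *There is $\eta_0>0$ such that, if $|\alpha-A(x,r)|\le\eta\le\eta_0$, then $c\le h'_\alpha\le C$ on $[-1,1]$, the density $\rho_\alpha$ is analytic on $|E|\le3$, and for $j\ge1$*

$$|\Phi_j(\alpha)|\le C3^{-j},\qquad |\Phi_j(\alpha)-\Phi_j(A(x,r))|\le Cj^2\eta\,r^je^{Cj\eta}.$$

*Proof.* The bounds on $h'_\alpha$ hold for small $\eta_0$. The function $F=F_{x,r}$ is analytic and uniformly bounded on $|E|<1/r$. On that disk, therefore, $|h_\alpha(F(E))-E|\le\eta':=C\eta$.

Let $|E|\le 1/r-3\eta'$. Rouché's theorem gives exactly one solution $\zeta(E)$ of $h_\alpha(F(\zeta))=E$ in $|\zeta|<1/r-\eta'$. It is analytic in $E$ and satisfies $|\zeta(E)-E|\le\eta'$. Since $h_\alpha\circ F$ maps $[-1,1]$ onto itself, $F\circ\zeta$ is the continuation of $h_\alpha^{-1}$. It is bounded on $|E|\le7/2$, and $\rho_\alpha=\frac12(F\circ\zeta)'$. This gives the first estimate.

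On the circle $|E|=1/r-3\eta'-1/j$, the segment from $E$ to $\zeta(E)$ stays at distance at least $1/j$ from the boundary of the disk. Cauchy's bound on $F'$ gives $|F(\zeta(E))-F(E)|\le Cj\eta$ there. Cauchy's bound on the coefficient of $E^{j+1}$ then gives the second estimate. ∎

### 3.3 Inverting the average

The Taylor coefficients of $G'_x$ can be found explicitly. Put $Q=\sqrt{1-2xz+z^2}$ and $S_\pm=(Q\pm(z-x))^{1/3}$. Cardano's formula reads $G_x=S_+-S_-$ with $S_+S_-=p$, so

$$G_x'(z)=\frac{2}{3(G_x^2+p)}=\frac{S_++S_-}{3Q}. \tag{7}$$

Direct multiplication shows that

$$S_+^3=(1-x)\frac{1+z+Q}{1-z+Q},\qquad S_-^3=(1+x)\frac{1-z+Q}{1+z+Q}.$$

The Jacobi polynomials have the generating function [9]

$$\sum_{j\ge0}P_j^{(\mu,-\mu)}(x)z^j=\frac1Q\left(\frac{1+z+Q}{1-z+Q}\right)^{\mu}.$$

We use this for exponents $\pm1/3$. From now on set $\mu=1/3$ and

$$w(x)=\Big(\frac{1-x}{1+x}\Big)^{\mu},\qquad e_j^\pm=\frac{w^{\pm1/2}P_j^{(\pm\mu,\mp\mu)}}{\nu_j},\qquad \nu_j^2=\frac{2\,\Gamma(j+1+\mu)\Gamma(j+1-\mu)}{(2j+1)\,(j!)^2}.$$

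Each of $\{e_j^+\}$ and $\{e_j^-\}$ is an orthonormal basis of $L^2(-1,1)$, and $\nu_j$ is comparable to $(j+1)^{-1/2}$. Eqn. 7 becomes

$$G_x'(z)=\frac{\sqrt{p(x)}}3\sum_{j\ge0}\nu_j\big(e_j^+(x)+e_j^-(x)\big)z^j. \tag{8}$$

Averages over $x$ are thus governed by the operator

$$(Tf)_j=\int_{-1}^1f\,(e_j^++e_j^-)\,dx .$$

**Lemma 2.** *(a) If $q$ is a polynomial, then $(Tq)_j=0$ for $j>\deg q$. (b) For real $f\in L^2(-1,1)$, $\|f\|_2\le\|Tf\|_{\ell^2}\le2\|f\|_2$.*

*Proof.* (a) By Eqn. 8 it suffices to show that $\int q\,p^{-1/2}G'_x(z)\,dx$ is a polynomial in $z\in(-1,1)$ of degree at most $\deg q$. We pair the ends of chords through $z$, as in the theorems of Schwarz and Malmheden on the disk [10].

Write $x=\cos\theta$ and $e^{i\theta}-z=Qe^{i\vartheta}$. By Eqn. 7 the integral equals

$$\frac16\int_0^{2\pi}q(\cos\theta)\,g(\vartheta)\,d\theta,\qquad g(\vartheta)=|\sin\vartheta|\left(|\tan\tfrac\vartheta2|^{1/3}+|\cot\tfrac\vartheta2|^{1/3}\right).$$

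Since $g(\vartheta+\pi)=g(\vartheta)$, the two ends $\zeta_1=e^{i\theta_1}$ and $\zeta_2=e^{i\theta_2}$ of a chord carry the same weight. They are the roots of

$$\zeta^2-z(1-e^{2i\vartheta})\zeta-e^{2i\vartheta}=0.$$

Hence $d\theta_1+d\theta_2=2\,d\vartheta$. For $l\ge1$,

$$\zeta_1^l\,d\theta_1+\zeta_2^l\,d\theta_2=\frac1{il}\,\partial_\vartheta(\zeta_1^l+\zeta_2^l)\,d\vartheta ,$$

and $\zeta_1^l+\zeta_2^l$ is a polynomial in $z$ of degree at most $l$. Taking real parts proves the claim for $q(\cos\theta)=\cos l\theta$, and so for every $q$.

(b) Let $\mathcal U$ be the unitary with $\mathcal Ue_j^+=e_j^-$. Then $\|Tf\|^2=2\|f\|^2+2\langle f,\mathcal Uf\rangle$, so it suffices to show $\langle f,\mathcal Uf\rangle\ge0$. Tricomi's formula [11] states that

$$\frac1\pi\,\mathrm{p.v.}\!\int_{-1}^1\frac{w(y)P_j^{(\mu,-\mu)}(y)}{y-x}\,dy=\cot(\pi\mu)\,w(x)P_j^{(\mu,-\mu)}(x)-\frac{P_j^{(-\mu,\mu)}(x)}{\sin\pi\mu}.$$

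For a finite combination $f$ of the $e_j^+$, it follows that

$$\mathcal Uf(x)=\cos(\pi\mu)f(x)-\frac{\sin\pi\mu}\pi\,\mathrm{p.v.}\!\int_{-1}^1\sqrt{\frac{w(y)}{w(x)}}\,\frac{f(y)}{y-x}\,dy .$$

Take the inner product with $f$ and symmetrize the kernel. This is legitimate because $w^{\pm1/2}f\in L^2$. Substitute $x=\tanh\xi$, $y=\tanh\xi'$ and $\hat f(\xi)=f(\tanh\xi)/\cosh\xi$, which preserves the norm. The result is

$$\langle f,\mathcal Uf\rangle=\cos(\pi\mu)\|f\|^2+\frac{\sin\pi\mu}\pi\iint\hat f(\xi)\hat f(\xi')\frac{\sinh\mu(\xi-\xi')}{\sinh(\xi-\xi')}\,d\xi\,d\xi' .$$

The convolution kernel has $L^1$ norm $\pi\tan(\pi\mu/2)$. Young's inequality gives

$$\langle f,\mathcal Uf\rangle\ge\left(\cos\tfrac\pi3-\sin\tfrac\pi3\tan\tfrac\pi6\right)\|f\|^2=0 .$$

Such $f$ are dense, which proves (b). ∎

By Lemma 2, $T$ maps the polynomials of degree at most $m$ bijectively onto the sequences supported on $0\le j\le m$. For $a=(a_1,\dots,a_m)\in\mathbb R^m$ define

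$$q_a=1+T^{-1}(0,a_1,\dots,a_m),\qquad \|a\|_*=\max_{1\le J\le m}J^{1.1}\Big(\sum_{j\ge J}a_j^2\Big)^{1/2}.$$

Then $(Tq_a)_j=a_j$ for $1\le j\le m$.

**Lemma 3.** *There is $\tau>0$, independent of $m$, such that $\|a\|_*\le\tau$ implies $\frac12\le q_a\le\frac32$ on $[-1,1]$. For such $a$ and any fixed $\frac13$-Hölder function $\omega$,*

$$\Big(\sum_{j\ge J}(T(q_a\omega))_j^2\Big)^{1/2}\le C_\omega J^{-1/3}\qquad(J\ge1).$$

*Proof.* Split $a$ into blocks $J\le j<2J$ with $J=1,2,4,\dots$. The preimage of a block has degree less than $2J$ and $L^2$ norm at most $\tau J^{-1.1}$. A polynomial $f$ of degree $d$ satisfies $\|f\|_\infty\le(d+1)\|f\|_2$, by its Legendre expansion. Summing over blocks gives $\|q_a-1\|_\infty\le C\tau$, which is at most $1/2$ for small $\tau$.

Truncating $a$ approximates $q_a$ within $CJ^{-1.1}$ in $L^2$ by a polynomial of degree less than $J/2$. Jackson's theorem approximates $\omega$ uniformly within $C_\omega J^{-1/3}$ by another such polynomial. Their product is within $C_\omega J^{-1/3}$ of $q_a\omega$ in $L^2$, and its image under $T$ vanishes for $j\ge J$. ∎

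## 4 Interactions of bounded order

We now have to make $\alpha$ a polynomial of bounded degree in a few signs. We replace long products of signs by new signs and penalize inconsistent values, a device familiar from optimization and Hamiltonian complexity [12,13]. In those settings only low energy states matter. Here every configuration counts, and almost all are inconsistent.

We therefore use the penalty $V$ to decrease the parameter $r$, setting $r=e^{-V}/4$. By Eqn. 6 this multiplies the $j$th Taylor coefficient by $e^{-jV}$, apart from the normalization. The order $j$ then acts as an inverse temperature and suppresses the inconsistencies that matter at that order.

### 4.1 Parity spins

Fix $l_0\ge1$ and let $m$ be large enough that $L=\lceil(\log_2m)/20\rceil>l_0$. Until $l_0$ is chosen in section 4.2, all constants are independent of $l_0$ and $m$.

Let $t$ be uniform on $[0,1]$. Arrange its first $600L$ binary digits, coded as signs $d_{l,b}$, in $L$ successive rows of $600$. For a column $b$ and a set $S\subset\{1,\dots,L\}$ put $D_{b,S}=\prod_{l\in S}d_{l,b}$.

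If $S\subset\{1,\dots,l_0\}$, put $X_{b,S}=D_{b,S}$. Otherwise let $X_{b,S}$ be a new independent fair sign, and call $l=\max S$ its level. For each new sign define a flag $Y_{b,S}\in\{0,1\}$, and sum the flags to form the penalty:

$$Y_{b,S}=\tfrac12\big(1-X_{b,S}\,X_{b,S\setminus\{l\}}\,d_{l,b}\big),\qquad V=\sum_{b,S}2^{-20\max S}\,Y_{b,S}.$$

For fixed digits, the flags determine the new signs uniquely, one level at a time. The flags are therefore independent fair bits, and they are independent of $t$.

There are $600\cdot2^{l-1}$ flags at level $l$, and at most $Cm^{1/20}$ signs in all. The penalty has degree at most $l_0+2$ and satisfies

$$0\le V\le\delta:=600\cdot2^{-19l_0}.$$

Put $W_j=\mathbb E\,e^{-jV}$.

**Lemma 4.** *(a) Suppose $f$ on $[0,1]$ has $\frac13$-Hölder norm and total variation at most $C$. There is a polynomial $\tilde f$ in the signs, of degree at most $600\,l_0$ and depending continuously on $f$ in the uniform norm, such that always*

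$$|\tilde f-f(t)|\le C(V^5+m^{-5}).$$

*(b) For $j\ge1$, $W_j\ge\exp(-Cj^{1/20})$.*

*(c) Fix $C_0\ge1$ and suppose $\delta\le1/(2C_0)$. Write $\langle\,\cdot\,\rangle_j=W_j^{-1}\,\mathbb E[\,\cdot\;e^{-jV+C_0jV^2}]$. Then, with $C$ depending on $C_0$,*

$$\langle1\rangle_j\le C,\qquad\langle V^i\rangle_j\le C\delta^{0.1}j^{-0.9i+0.1}\quad(1\le i\le5).$$

*Proof.* (a) Let $f_l$ be the conditional expectation of $f$ given the first $l$ rows, and let $\Delta_l=f_l-f_{l-1}$. The two hypotheses give $\|\Delta_l\|_\infty\le C2^{-200l}$ and $\|\Delta_l\|_1\le C2^{-600l}$. Hence $\|\Delta_l\|_2\le C2^{-400l}$.

Expand $\Delta_l$ in the $2^{600l}$ orthonormal functions $\prod_bD_{b,S_b}$ with $S_b\subset\{1,\dots,l\}$. By Cauchy–Schwarz the absolute values of the coefficients sum to at most $C2^{-100l}$. This is Zygmund's argument for absolute convergence [14], applied to Walsh series.

Define $\tilde f$ by replacing each $D$ with the corresponding $X$ in $f_L=f_0+\sum_{l\le L}\Delta_l$. If all flags vanish, then $\tilde f=f_L$. If the lowest nonzero flag has level $l$, the terms $\Delta_{l'}$ with $l'<l$ are unchanged, so

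$$|\tilde f-f_L|\le C2^{-100l}\le CV^5 .$$

Finally, $|f_L-f|\le C2^{-200L}\le Cm^{-5}$.

(b) A flag of weight $v$ contributes the factor $(1+e^{-jv})/2\ge e^{-\min(1,jv)}$ to $W_j$. The claim follows from $\sum_l2^l\min(1,j2^{-20l})\le Cj^{1/20}$.

(c) Let $0\le s\le5$. The region $V\le j^{-0.9}$ contributes at most $e^{C_0}j^{-0.9s}$ to $\langle V^s\rangle_j$. Since $C_0V\le1/2$, the remaining region contributes at most $\exp(-j^{0.1}/2+Cj^{0.05})\le Cj^{-5}$. Thus $\langle V^s\rangle_j\le Cj^{-0.9s}$. Now use $V^i\le\delta^{0.1}V^{i-0.1}$. ∎

### 4.2 Matching the Taylor series

**Proposition 5.** *There are absolute constants $k_1$ and $\epsilon_1>0$ with the following property. Let $\rho(E)=\sum_jc_jE^j$ be a probability density on $[-1,1]$ with $|c_j|\le\epsilon_18^{-j}$ for $j\ge1$. For every large $m$ there is an $\mathbb R^2$-valued polynomial $\tilde\alpha$, of degree at most $k_1$ in at most $Cm^{1/20}$ signs, such that always $c\le h'_{\tilde\alpha}\le C$ on $[-1,1]$, and*

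$$\sup_{|E|\le1}\big|\mathbb E\,\rho_{\tilde\alpha}(E)-\rho(E)\big|\le C3^{-m}.$$

*Proof.* We construct $\tilde\alpha$ for every $a\in\mathbb R^m$ with $\|a\|_*\le\tau$, compute its averaged coefficients, and then choose $a$.

*The polynomial.* Consider the probability density

$$\mathcal N_a^{-1}\,q_a(x)\,Z(x,\tfrac14)\,p(x)^{-1/2},\qquad -1<x<1 . \tag{9}$$

By Lemma 3 the normalization $\mathcal N_a$ lies between positive constants, and the density is bounded below. Its quantile function $x_a(t)$ is therefore increasing and uniformly Lipschitz.

Take $\delta\le1/10$, so that $r=e^{-V}/4$ lies in $[1/5,1/4]$. Taylor's theorem gives

$$A(x,e^{-V}/4)=\sum_{i=0}^4V^iA_i(x)+O(V^5).$$

By section 3.2, each component of $A_i\circ x_a$ satisfies the hypotheses of Lemma 4(a). Define

$$\tilde\alpha=\sum_{i=0}^4V^i\,\widetilde{A_i\circ x_a}.$$

This has degree at most $k_1=600\,l_0+4(l_0+2)$, and

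$$|\tilde\alpha-A(x_a(t),r)|\le C(V^5+m^{-5}).$$

For small $\delta$ and large $m$, Lemma 1 therefore applies to every configuration of the signs. It gives the bounds on $h'_{\tilde\alpha}$. It also gives an absolute constant $C_0$ such that, for $1\le j\le m$,

$$|\Phi_j(\tilde\alpha)-\Phi_j(A(x_a(t),r))|\le Cj^2(V^5+m^{-5})\,4^{-j}e^{-jV+C_0jV^2}. \tag{10}$$

*The averaged coefficients.* Since $t$ and $V$ are independent, Eqns. 6, 8 and 9 give

$$\mathbb E\big[\Phi_j(A(x_a(t),r))\,\big|\,V\big]=\frac{\nu_j4^{-j}}{3\mathcal N_a}\,e^{-jV}\,(T(q_a\omega_V))_j , \tag{11}$$

where

$$\omega_V(x)=\frac{Z(x,1/4)}{Z(x,e^{-V}/4)}=1+V\omega(x)+O(V^2).$$

Here $\omega$ is a fixed $\frac13$-Hölder function and the remainder is uniform in $x$. Since $T$ is bounded,

$$(T(q_a\omega_V))_j=a_j+V\,(T(q_a\omega))_j+O(V^2).$$

Define $\Omega_j(a)$ for $1\le j\le m$ by

$$\mathbb E\,\Phi_j(\tilde\alpha)=\frac{\nu_j4^{-j}W_j}{3\mathcal N_a}\big(a_j+\Omega_j(a)\big). \tag{12}$$

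Eqns. 10 and 11, followed by Lemma 4(c), give

$$\begin{aligned}|\Omega_j|&\le\langle V\rangle_j\,|(T(q_a\omega))_j|+C\langle V^2\rangle_j+Cj^{5/2}\langle V^5+m^{-5}\rangle_j\\ &\le C\delta^{0.1}j^{-0.8}\,|(T(q_a\omega))_j|+C(\delta^{0.1}+m^{-1/2})\,j^{-1.7}.\end{aligned}$$

By Lemma 3, the $\ell^2$ norm of the first term over $j\ge J$ decays as $J^{-0.8-1/3}$. That of the second decays as $J^{-1.2}$. Both exponents exceed $1.1$ in magnitude, so

$$\|\Omega(a)\|_*\le C(\delta^{0.1}+m^{-1/2}).$$

We now fix $l_0$ so large that $\delta$ meets the earlier requirements and this bound is at most $\tau/2$ for all large $m$.

*The choice of $a$.* Consider the map

$$a\longmapsto\left(\frac{3\mathcal N_a4^jc_j}{\nu_jW_j}-\Omega_j(a)\right)_{1\le j\le m}.$$

By Lemma 4(b) the first term is bounded by $C\epsilon_1j^{1/2}2^{-j}e^{Cj^{1/20}}$. Its $*$-norm is therefore at most $\tau/2$ for a small absolute $\epsilon_1$, and the map sends the ball $\|a\|_*\le\tau$ into itself. The map is continuous, because $x_a$ depends continuously on $a$ in the uniform norm and $\Phi_j$ is continuous in $\alpha$. Brouwer's theorem gives a fixed point.

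At the fixed point, Eqn. 12 says that $\mathbb E\,\Phi_j(\tilde\alpha)=c_j$ for $1\le j\le m$. The terms with $j>m$ contribute $O(3^{-m})$ to each density, by Lemma 1 and the hypothesis on $c_j$. Both densities integrate to one, so their constant terms also differ by $O(3^{-m})$. ∎

Subdividing the interval removes the smallness assumption.

**Corollary 6.** *Let $\rho$ be a probability density that is positive on a compact interval $I$ and analytic in a neighborhood of $I$. For every large $m$ there is a polynomial $\Psi(\xi,u)$ with these properties:*

- *It is cubic in $u$, and has bounded degree in a set $\xi$ of at most $Cm^{1/20}$ signs.*
- *For $|u|\le1$ it takes values in $I$, with $c\le\partial_u\Psi\le C$ and $|\partial_u^2\Psi|\le C$.*
- *For uniform $\xi$ and $u$ its density is $(1+O(3^{-m}))\,\rho$.*

*The constants and the degree bound depend only on $\rho$.*

*Proof.* Divide $I$ into $2^b$ intervals of equal mass, and rescale each to $[-1,1]$. By Cauchy's estimate the conditional densities have $|c_j|\le C(C2^{-b})^j$. For a large fixed $b$ this is at most $\epsilon_18^{-j}$ for all $j\ge1$. Apply Proposition 5 on each interval and undo the rescaling. Select the interval with $b$ additional signs, whose indicator functions have degree $b$. ∎

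## 5 Spins and the Wigner semicircle

### 5.1 Wigner's edge

Corollary 6 does not apply at the square root edges of $\varrho$. There we use Khinchine's representation of a decreasing density as a mixture of uniform densities.

One spin will supply the sign of the energy, so we work with $\varrho_+=2\varrho$ on $[0,2]$. Choose $E_*<E_1<E_2<E_3<2$ and form four positive measures:

1. The density $\varrho_+(E)$ on $[0,E_1]$.
2. The density $\varrho_+(E)-\varrho_+(E_2)+\varrho_+(E_3)$ on $[E_1,E_2]$.
3. The mixture of uniform laws on $[E_1,R]$, with weight $|\varrho_+'(R)|(R-E_1)\,dR$ for $R\in[E_2,E_3]$.
4. The mixture of uniform laws on $[E_2,R]$, with weight $|\varrho_+'(R)|(R-E_2)\,dR$ for $R\in[E_3,2]$.

The third has density $\varrho_+(\max(E,E_2))-\varrho_+(E_3)$ on $[E_1,E_3]$. The fourth has density $\varrho_+(\max(E,E_3))$ on $[E_2,2]$. The four measures therefore sum to $\varrho_+$.

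Their masses $w_1,\dots,w_4$ can be made dyadic rationals. First choose $E_1$ so that $w_1$ is dyadic. Differentiation gives

$$\partial_{E_2}w_3<0,\qquad\partial_{E_3}w_3>0,\qquad\partial_{E_2}w_4<0,\qquad\partial_{E_3}w_4<0 .$$

The map $(E_2,E_3)\mapsto(w_3,w_4)$ thus has nonzero Jacobian, and its image contains a dyadic pair. Then $w_2=1-w_1-w_3-w_4$ is dyadic as well. A fixed number of spins can now select a component with exactly the right probability.

The first two components have positive analytic densities. In the last two, let $E_-$ denote the fixed lower endpoint and put $R=2-g^2$ with $g\ge0$. The density of $g$ is proportional to

$$\frac{(2-g^2)(2-g^2-E_-)}{\sqrt{4-g^2}} .$$

This is positive and analytic on the closed range of $g$, including $g=0$.

### 5.2 The Hamiltonian

Apply Corollary 6 with $m=n$ to the laws of $E$ in components 1 and 2, and to the laws of $g$ in components 3 and 4. This gives polynomials $\Psi_1,\dots,\Psi_4$. The overall sign, the selectors and the signs $\xi$ use $O(n^{1/20})$ spins. Let $n'$ be the number that remain.

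Let $u$ be the grid variable of Eqn. 5 on all $n'$ remaining spins. Let $v$ be the grid variable on $\lfloor n'/3\rfloor$ of them, and $u'$ the grid variable on the others. Define $K_n$ to be the overall sign multiplied by

$$\begin{cases}\Psi_i(\xi,u)&\text{if component } i=1,2\text{ is selected},\\[4pt] E_-+\big(2-\Psi_i(\xi,v)^2-E_-\big)\dfrac{1+u'}2&\text{if component } i=3,4\text{ is selected}.\end{cases}$$

Grid variables are linear in the spins, so the degree of $K_n$ is bounded by a constant $k_0$ independent of $n$. It remains to prove Eqn. 3.

*The whole spectrum.* Put $M=2^{\lfloor n'/3\rfloor}$. Let $K^\circ$ be the random variable obtained by spreading $u$ and $u'$ uniformly over their cells, keeping $v$ discrete. Then $|K_n-K^\circ|\le CM^{-2}$.

Consider component 3 or 4 with $\xi$ fixed, and write $g=\Psi_i(\xi,v)$ and $R=2-g^2$. For $E_-\le E\le2$, the conditional probability that $|K^\circ|>E$ is

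$$\chi(v)=\frac{(R-E)_+}{R-E_-}.$$

For $E<E_-$ this probability is one for all $v$, and there is no error to estimate.

We have $g\ge0$ and $\partial_vg\ge c$. The set where $\chi>0$ is therefore empty, or an interval starting at $v=-1$ of length at most $C\sqrt{2-E}$. On that interval $g\le\sqrt{2-E}$ and $R-E_-\ge c$, so

$$|\chi'|\le C\sqrt{2-E},\qquad|\chi''|\le C .$$

Compare the average of $\chi$ over the $M$ midpoints with its average over $[-1,1]$. By the bound on $\chi''$, the cells inside the interval contribute a total error of at most $CM^{-2}\sqrt{2-E}$. At most one cell crosses the end of the interval, and it contributes the same order by the bound on $\chi'$.

With $v$ continuous, Corollary 6 gives the correct tail probability in all four components up to a relative error $O(3^{-n})$. The correct tail probability is $O((2-E)^{3/2})$, and $3^{-n}\le M^{-2}$. Restoring the sign, the distribution function $F^\circ$ of $K^\circ$ and the semicircle distribution function $F_{\rm sc}$ satisfy

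$$|F^\circ(E)-F_{\rm sc}(E)|\le C_1M^{-2}\varrho(E),\qquad|E|\le2 . \tag{13}$$

Since $\varrho$ is concave, a subinterval of $[-2,2]$ with length $\ell$ and one end at $E$ has mass at least $\ell\varrho(E)/2$. Taking $\ell=2C_1M^{-2}$ in Eqn. 13 gives

$$F_{\rm sc}(E-\ell)\le F^\circ(E)\le F_{\rm sc}(E+\ell).$$

Each inequality is trivial if its shifted argument leaves $[-2,2]$, and both laws are supported in that interval. The quantiles of $K_n$ and of the semicircle therefore differ by at most

$$CM^{-2}\le N^{-2/3}e^{Cn^{1/20}} .$$

At probability $i/N$ these quantiles are $\kappa_i$ and $\gamma_i$. This proves the first case of Eqn. 3.

*The bulk.* Only component 1 takes values in $(-E_1,E_1)$. Since $\Psi_1$ increases with $u$, discretizing $u$ changes its distribution function by at most $2^{-n'}$. The law of $K_n$ is symmetric, so on $(-E_1,E_1)$ its distribution function is within $C2^{-n'}$ of $F_{\rm sc}$. The density $\varrho$ is bounded below there, and $E_*<E_1$. Hence, for large $n$,

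$$|\kappa_i-\gamma_i|\le C2^{-n'}\le N^{-1}e^{Cn^{1/20}}\qquad\text{when }|\gamma_i|\le E_* .$$

This completes the proof of Theorem 1. ∎

## 6 The limits of a few-body description

To prove Theorem 2 we make the parameter count of [4] quantitative. We treat the two cases together, with an index window $I$, a level spacing $s$ and a tolerance $\epsilon$:

| Case | $I$ | $s$ | $\epsilon$ |
|---|---|---|---|
| Edge | $J<i\le2J$ | $N^{-2/3}J^{-1/3}$ | $N^{-2/3-\eta}$ |
| Bulk | $N/2<i\le N/2+J$ | $N^{-1}$ | $N^{-1-\eta}$ |

In both cases $\gamma_{i+1}-\gamma_i$ is comparable to $s$ on $I$, and $\epsilon\varphi/s\to0$. The ordered eigenvalues have joint density [15]

$$\pi(\lambda)\propto\prod_{i<j}(\lambda_j-\lambda_i)^\beta\,\exp\Big(-\frac{\beta N}4\sum_i\lambda_i^2\Big),$$

with $\beta=1$ for the GOE and $\beta=2$ for the GUE.

Fix any numbers $\kappa_i$. Let $\mathcal B$ be the set of spectra that obey Eqn. 2 and have $|\lambda_i-\kappa_i|\le2\epsilon$ for all $i\in I$. We claim that, uniformly in the $\kappa_i$,

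$$\mathbb P(\mathcal B)\le e^{-cJ/\varphi}. \tag{14}$$

Suppose $\mathcal B$ is nonempty and take one spectrum in it. By Eqn. 2, each run of $C\varphi$ consecutive indices in $I$ contains a gap of size at least $cs$. Cutting at such gaps produces $b\ge cJ/\varphi$ consecutive blocks of indices inside $I$, each with a cut on both sides. Since $\epsilon=o(s)$, the gaps at these cuts are at least $cs/2$ for every spectrum in $\mathcal B$.

For $\sigma\in\{\pm1\}^b$, let $\lambda^\sigma$ be obtained from $\lambda\in\mathcal B$ by translating block $a$ by $3\epsilon\sigma_a$. These translations preserve volume and the ordering of the eigenvalues. The $2^b$ images of $\mathcal B$ are disjoint.

The only differences that change are those between an index $i\in I$ and an index $j$ separated from it by a cut. Such a difference has magnitude at least $cs$. If $|i-j|\ge C\varphi$, it is also at least $cs|i-j|^{2/3}$. To see this, use Eqn. 2 and the ordering:

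- In the bulk case, and in the edge case for $j\le4J$, they give $|\lambda_i-\lambda_j|\ge cs|i-j|$.
- In the edge case for $j>4J$, they give $\lambda_j-\lambda_i\ge c(j/N)^{2/3}$.

The sum of $(\lambda_i-\lambda_j)^{-2}$ over the affected pairs is therefore at most $CJ\varphi/s^2$.

Now use $\log(1+y)\ge y-y^2$ for $|y|\le1/2$, and average over $\sigma$. The linear terms vanish, including those from the Gaussian weight, and we obtain

$$2^{-b}\sum_\sigma\log\frac{\pi(\lambda^\sigma)}{\pi(\lambda)}\ge-C\epsilon^2J\Big(\frac\varphi{s^2}+N\Big)\ge-\frac b{10}$$

for large $N$. The last step uses $N\le s^{-2}$ and $\epsilon\varphi/s\to0$. Jensen's inequality gives $\sum_\sigma\pi(\lambda^\sigma)\ge2^be^{-b/10}\pi(\lambda)$. Integrating over $\mathcal B$ and using disjointness gives $1\ge2^be^{-b/10}\,\mathbb P(\mathcal B)$, which proves Eqn. 14.

The $k$-local operators form a real vector space of dimension

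$$d=\sum_{l\le k}\binom nl3^l=N^{o(1)} .$$

Its ball $\|K\|\le N$ has an $\epsilon$-net in operator norm with at most $(3N/\epsilon)^d\le e^{Cnd}$ points. Suppose some $K$ in this ball matches the $\lambda_i$ within $\epsilon$ on $I$. By Weyl's inequality a point of the net then matches them within $2\epsilon$. Apart from the failure of Eqn. 2, this has probability at most

$$\exp(Cnd-cJ/\varphi)=\exp\big(N^{o(1)}-N^{\eta-o(1)}\big)\to0 .$$

This proves Theorem 2. ∎

## 7 Summary and Conclusions

The statistical approach to the clock ambiguity needs random Hamiltonians to admit simple descriptions. We have shown that a large Wigner Hamiltonian is, in a suitable basis, exponentially close to a fixed Ising Hamiltonian with interactions of bounded order. The approximation holds in operator norm on the whole Hilbert space and uses no additional qubits. Its exponents, $2/3$ overall and $1$ in the bulk, are those of the fluctuations of the random levels. For the Gaussian ensembles, no interaction order $k=o(n)$ improves them.

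The result has three limitations. It is asymptotic, and we have not evaluated $k_0$ or the size at which the bounds become useful. It does not settle the case $k=2$ studied numerically in [5]. Finally, few-body locality is weaker than the spatial locality of the field theories considered in [2,3]. Our spins have many interaction partners and couplings of very different strengths, whereas long chains with comparable couplings have a Gaussian density of states [16]. Whether a spatial geometry can be obtained with similar accuracy is a further question.
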